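\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}{Question}

\setlist[enumerate]{label=\textup{(\roman*)}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\Pz}{\mathcal P_{\mathrm{fin},0}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}
\title{On Power Monoids of Cancellative Monoids and their Isomorphisms}
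\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under setwise multiplication, the finite subsets of a monoid $H$ that contain the identity make up a monoid $\Pf(H)$, the reduced power monoid of $H$.

We determine all isomorphisms $\Pf(H) \to \Pf(K)$ when $H$ and $K$ are cancellative, without assuming commutativity. If $H$ has a non-trivial unit and is not the Klein four-group, each of them is induced by an isomorphism $H \to K$. If $H$ has no non-trivial unit, then neither has $K$, and they correspond bijectively to the isomorphisms between certain central localizations of $H$ and $K$. It follows that groups with isomorphic reduced power monoids are isomorphic; that $(\mathbb N,+)$ and the Klein four-group are the only atomic cancellative monoids whose reduced power monoid has a non-inner automorphism; and that every group is the automorphism group of a reduced power monoid.
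\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Let $H$ be a multiplicatively written monoid with identity $1$. If $X$ and $Y$ are finite subsets of $H$ containing $1$, then so is $XY := \{xy \colon x \in X,\ y \in Y\}$. These sets therefore make up a monoid $\Pf(H)$, known as the \evid{reduced} (\evid{finitary}) \evid{power monoid} of $H$, and written $\Pz(H)$ when $H$ is additive.

The systematic study of power semigroups goes back to Tamura and Shafer \cite{TS}, and the reduced version is due to Fan and Tringali \cite{FT}. The latter is a natural setting for decomposition problems in additive combinatorics and a testing ground for factorization theory without cancellation; see the survey \cite{Survey}.

An isomorphism $\varphi \colon H \to K$ gives rise to an isomorphism $X \mapsto \varphi[X] := \{\varphi(x) \colon x \in X\}$ from $\Pf(H)$ to $\Pf(K)$, its \evid{augmentation}. The augmentations of the automorphisms of $H$ are the \evid{inner} automorphisms of $\Pf(H)$. This paper is about two questions.

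\begin{question}\label{q:aut}
What are the automorphisms of $\Pf(H)$, and when are they all inner?
\end{question}

\begin{question}\label{q:iso}
For which monoids $H$ and $K$ is $\Pf(H)$ isomorphic to $\Pf(K)$?
\end{question}

As for Question \ref{q:aut}, Tringali and Yan \cite[Theorem 3.2]{TY-aut} proved that $\Pz(\mathbb N)$ has exactly two automorphisms, the identity and the non-inner map $X \mapsto \max X - X$. (It is reported in \cite{PD} that this is also contained in earlier work of Byrd et al.~\cite{Byrd}.) Their conjecture that no other numerical monoid admits a non-trivial automorphism of its reduced power monoid was confirmed by Bhowmik and Tringali \cite{BT}; see also \cite{WHL}. All automorphisms are inner for $\mathbb Z$, by work of Wong et al.~(see \cite[Sect.~1]{PD}), and for finite abelian groups other than the Klein four-group, by a theorem of Rago \cite{Rago-aut}. Most recently, Peng and Deng \cite{PD} extended this to infinite abelian groups and to commutative cancellative monoids with a unit of infinite order. They conjectured that it also holds for commutative cancellative monoids with a non-trivial torsion unit group, again with the Klein four-group excluded.

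Question \ref{q:iso} stems from a conjecture of Bienvenu and Geroldinger \cite{BG} on numerical monoids, proved in \cite{TY-BG}. Rago found non-isomorphic valuation monoids with isomorphic reduced power monoids \cite{Rago-ex}, and then settled the question for commutative cancellative monoids \cite{Rago-iso}. Without commutativity, Tringali and Yan \cite{TY-tor} showed that torsion groups with isomorphic reduced power monoids are isomorphic, and left the case of arbitrary groups open.

We answer both questions for all cancellative monoids, by describing every isomorphism $f \colon \Pf(H) \to \Pf(K)$. Leave aside the Klein four-group, for which see Remark \ref{rem:klein}. Theorem \ref{thm:main} then says the following.
\begin{itemize}
\item If $H$ has a non-trivial unit, then $f$ is the augmentation of an isomorphism $H \to K$.
\item If $H$ has no non-trivial unit, then neither has $K$, and the isomorphisms $f$ correspond bijectively to the isomorphisms $\varphi \colon H^\natural \to K^\natural$. Here $H^\natural$ is obtained from $H$ by inverting a canonical central submonoid, and $f(X)$ is the unique translate of $\varphi[X]$ by a unit that belongs to $\Pf(K)$.
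\end{itemize}
For instance, $\mathbb N^\natural = \mathbb Z$, and $\max X - X$ is the only translate of $-X$ in $\Pz(\mathbb N)$. It is actually enough to assume that $H$ is cancellative, because $K$ is then cancellative too unless $|H| = 2$ (Theorem \ref{thm:cancellative}).

The theorem proves the conjecture of Peng and Deng, settles the problem on arbitrary groups from \cite{TY-tor}, and answers positively a question of Tringali and Wen \cite[Sect.~4]{TW} on ordered groups. It also shows that $\mathbb N$ and the Klein four-group are the only atomic cancellative monoids for which a non-inner automorphism exists (Corollary \ref{cor:atomic}). Finally, it implies that every group is isomorphic to $\aut(\Pf(H))$ for some $H$ (Corollary \ref{cor:every}), which answers the question in \cite[Sect.~4]{TY-aut}.

The proof consists of two independent arguments. For groups (Sect.~\ref{sec:groups}), we test whether a point lies in a set $X$ by deleting it from a large multiple of $X$. When there is an element of infinite order (Sect.~\ref{sec:infinite}), we encode the subsets of $X$ as elements of $\Pf(H)$ and obtain bijections $X \to f(X)$ that are compatible with products. The main theorem relies on only one result from the literature, Theorem \ref{thm:pullback} below. Several ideas come from \cite{Rago-ex, Rago-iso, BT, PD}, and we credit them where they occur.

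\subsection*{Notation and terminology.}
We write $\mathbb N$ for the non-negative integers and $\llb a, b \rrb$ for the set of integers between $a$ and $b$ inclusive. Morphisms are monoid homomorphisms. A monoid $H$ is \evid{cancellative} if each of $ab = ac$ and $ba = ca$ implies $b = c$, and \evid{reduced} if $1$ is its only unit. Its center is $Z(H)$. An element has \evid{infinite order} if its powers are pairwise distinct. In a cancellative monoid, elements of finite order are units, and $ab = 1$ implies $ba = 1$.

For $X, Y \in \Pf(H)$, we say that $X$ is a \evid{divisor} of $Y$ if $Y = AXB$ for some $A, B \in \Pf(H)$. It is a \evid{left} divisor if we can take $A = \{1\}$, and a \evid{right} divisor if we can take $B = \{1\}$. Since all these sets contain $1$, \emph{a divisor of $Y$ is a subset of $Y$}; this is used throughout. By $X^n$ we mean the $n$-fold setwise product, and by $X^{-1}$ the set of inverses of the elements of $X$.

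\section{Preliminaries}
\label{sec:prelim}

Our starting point is the following result of Tringali and Yan \cite[Corollary 3.3]{TY-tor}.

\begin{theorem}\label{thm:pullback}
Let $H$ and $K$ be arbitrary monoids and $f \colon \Pf(H) \to \Pf(K)$ an isomorphism. There is a unique bijection $g \colon H \to K$, called the \evid{pullback} of $f$, such that $f(\{1,x\}) = \{1, g(x)\}$ for all $x \in H$. In particular, $g(1) = 1$.
\end{theorem}

\begin{remarks}\label{rem:basic}
(1) The pullback of $f^{-1}$ is $g^{-1}$. The pullback of the augmentation of $\varphi$ is $\varphi$, so distinct isomorphisms have distinct augmentations.

(2) The map $f$ is also an isomorphism between the reduced power monoids of the opposite monoids of $H$ and $K$, with the same pullback. So each statement about $f$ has a \evid{mirror image}, in which left and right are exchanged.

(3) An element $x \in H$ has infinite order if and only if $\{1,x\}$ does, hence if and only if $y := g(x)$ does. In this case $g(x^n) = y^n$ for all $n \ge 1$ (cf.~\cite[Sect.~4]{TY-tor}). Indeed, applying $f$ to $\{1,x^n\}\{1,x\}^{n-1} = \{1,x\}^{2n-1}$ shows that $g(x^n)$ is a power of $y$, and comparing the largest exponents shows which power it is.
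\end{remarks}

The next lemma was used by Rago \cite{Rago-iso} and by Bhowmik and Tringali \cite{BT} to prove that $f$ preserves cardinalities in the presence of an element of infinite order.

\begin{lemma}\label{lem:layers}
Let $H$ be a cancellative monoid and $X \in \Pf(H)$.
\begin{enumerate}
\item If $u \in H$ has infinite order and $n$ is large, then the elements $su^{in}$ with $s \in X$ and $i \in \mathbb N$ are pairwise distinct.
\item If the elements $sx^i$ with $s \in X$ and $i \in \llb 0,4 \rrb$ are pairwise distinct, then the solutions $A \in \Pf(H)$ of $A\{1,x\} = X\{1,x\}^3$ are the $2^{|X|}$ sets $X\{1,x^2\} \cup Sx$ with $S \subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s, t \in X$, there is at most one $k \in \mathbb N$ with $s = tu^k$. Take $n$ larger than all these exponents and use cancellativity.

(ii) The listed sets are solutions. Any solution $A$ is contained in $X\{1,x\}^3$, and it misses $Xx^3$ because $Xx^4$ is disjoint from $X\{1,x\}^3$. For $s \in X$, the elements $s$ and $sx^3$ can then belong to $A \cup Ax$ only if $s, sx^2 \in A$.
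\end{proof}

We first show that cancellativity can be read off from the reduced power monoid. This complements the main theorem and is not needed in its proof. The exception is genuine: the two monoids of order $2$ have isomorphic reduced power monoids, and only one of them is cancellative.

\begin{theorem}\label{thm:cancellative}
Let $H$ be a cancellative monoid with $|H| \ne 2$, and let $K$ be a monoid with $\Pf(H) \cong \Pf(K)$. Then $K$ is cancellative.
\end{theorem}

\begin{proof}
Let $f \colon \Pf(H) \to \Pf(K)$ be an isomorphism with pullback $g$. We may assume $|H| \ge 3$.

Suppose that $K$ has an idempotent $e = g(p) \ne 1$. Then $\{1,p\}$ is idempotent, so $p^2 = 1$. Pick $a \in H \setminus \{1,p\}$ and put $v := g(a)$. The equation $\{1,p\}A = \{1,p\}\{1,a\}$ has six solutions in $\Pf(H)$, namely the subsets of $\{1,p,a,pa\}$ that contain $1$ and meet $\{a,pa\}$. On the other hand, every solution of $\{1,e\}A = \{1,e,v,ev\}$ contains $v$. Otherwise $v \in eA$, whence $ev = v$ and $A \subseteq \{1,e\}$, which forces $v = e$. So the second equation has at most four solutions, a contradiction. Thus $1$ is the only idempotent of $K$. An element of finite order has an idempotent positive power, and is therefore a unit.

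By symmetry, it remains to show that an element $u \in K$ of infinite order cancels on the right. For $w \in K$ and $Y \in \Pf(K)$, let $\nu_w(Y)$ be the number of $A \in \Pf(K)$ with $A\{1,w\} = Y\{1,w\}^3$. Fix $Y$, and let $w := u^{n!}$ with $n$ large. By Remark \ref{rem:basic}(3) and Lemma \ref{lem:layers}, $\nu_w(Y) = 2^{|f^{-1}(Y)|}$. So Theorem \ref{thm:pullback} gives
\begin{equation}\label{eq:nu}
\nu_w(Y) = 4 \ \text{ if } |Y| = 2, \qquad \nu_w(Y) \ge 8 \ \text{ if } |Y| = 3.
\end{equation}

We claim that $cu^k \ne u^k$ whenever $c \ne 1$ and $k \in \mathbb N$. Otherwise $cw = w$ for large $n$, and $c$ is not a power of $w$. For $Y = \{1,c\}$, every solution $A$ is then a subset of $\{1,c,w,w^2\}$ containing $1$, $c$ and $w^2$. Thus $\nu_w(Y) \le 2$, against \eqref{eq:nu}.

Now suppose $bu = cu$ with $b \ne c$. By the claim, $Y := \{1,b,c\}$ has three elements. In each of the following cases we show that $\nu_w(Y) \le 4$ for large $n$, which contradicts \eqref{eq:nu}.

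\textsc{Case 1:} The sequence $(bu^k)_{k \ge 0}$ is eventually periodic. For large $n$, the element $d := bw = cw$ satisfies $dw = d$, and so none of $b, c, d$ is a power of $w$. A solution $A$ is a subset of $\{1,w,w^2\} \cup \{b,c,d\}$ containing $1$, $w^2$ and $\{b,c\} \setminus \{d\}$. Only the membership of $w$ and $d$ is left undecided.

\textsc{Case 2:} The elements $bu^k$ are pairwise distinct. If $bu^i = u^j$ and $bu^{i'} = u^{j'}$, then $u^{j+i'} = u^{j'+i}$. So $j - i$ is the same in all such relations, and it is non-zero by the claim. Hence, for large $n$, the elements $w^i$ and $bw^i$ with $i \in \mathbb N$ are pairwise distinct. Since $cw = bw$ and $c \ne b$, none of them equals $c$. A solution $A$ is then a subset of $\{c\} \cup \{1,b\}\{1,w,w^2\}$ containing $1$, $b$, $c$, $w^2$ and $bw^2$. Only the membership of $w$ and $bw$ is left undecided.
\end{proof}

We turn to the construction of non-inner isomorphisms. If $H$ is a cancellative monoid, the fractions $hz^{-1}$ with $h \in H$ and $z \in Z(H)$ form a cancellative monoid $\widehat H \supseteq H$. An element of $\widehat H$ is central as soon as it commutes with all of $H$, and $Z(\widehat H)$ is the group of fractions of $Z(H)$.

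Assume that $H$ is also reduced. We let $V(H)$ be the set of all $v \in Z(H)$ such that every $h \in H$ satisfies
\begin{equation}\label{eq:core}
h \in vH, \qquad \text{or} \qquad h \in Z(H) \ \text{ and } \ v \in hH,
\end{equation}
and we let $H^\natural$ be the submonoid of $\widehat H$ generated by $H$ and $V(H)^{-1}$. For commutative $H$, the elements of $V(H)$ are the \emph{pseudo-units} of Rago \cite{Rago-iso}, and the next two results adapt constructions from \cite{Rago-ex, Rago-iso}.

A \evid{cone} of an abelian group $U$ is a submonoid $C$ with $C \cup C^{-1} = U$ and $C \cap C^{-1} = \{1\}$. It makes $U$ a totally ordered group, with $a \le b$ if and only if $ba^{-1} \in C$.

\begin{lemma}\label{lem:core}
Let $H$ be a reduced cancellative monoid, and put $V := V(H)$, $U := V \cup V^{-1}$ and $I := H \setminus V$.
\begin{enumerate}
\item $V$ is a submonoid of $H$. If $a, b \in H$ and $ab \in V$, then $a, b \in V$.
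\item $U$ is a central subgroup of $\widehat H$ with cone $V$, and $UI = I$.
\item $H^\natural$ is the disjoint union of $U$ and $I$, and its group of units is $U$.
\item If $C$ is any cone of $U$, then $K := C \cup I$ is a reduced monoid with $V(K) = C$, and hence $K^\natural = H^\natural$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $1 \in V$. Let $v, w \in V$ and $h \in H$. If $h \notin vH$, then $h$ is central and divides $v$, hence $vw$. If $h = vh'$, then either $h' \in wH$ and $h \in vwH$, or $h'$ is central and divides $w$, in which case $h$ is central and divides $vw$. So $vw \in V$.

Next, let $v = ab \in V$. If $a \in vH$, then $b$ is a unit, so $b = 1$ and $a = v$. Otherwise $a$ is central by \eqref{eq:core}. In both cases $a$ is central, and so is $b = a^{-1}v$. Given $h \in H$, we apply \eqref{eq:core} to $hb$ and cancel $b$. This yields $h \in aH$, or $h \in Z(H)$ and $a \in hH$. Thus $a \in V$, and likewise $b \in V$.

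(ii) Of any two elements of $V$, one divides the other, and the quotient lies in $V$ by (i). So $U = VV^{-1}$ is a group, and $V$ is a cone because $H$ is reduced. Let $h \in I$ and $v \in V$. By (i), $vh \in I$ and $h$ does not divide $v$. Hence $h = vh'$ with $h' \in H$, and $h' \notin V$ because $h \notin V$. Thus $v^{-1}h \in I$.

(iii) We have $H \cap U = V$, since $H$ is reduced, and $II \subseteq I$ by (i). In view of (ii), $U \cup I$ is a monoid in which $I$ is an ideal disjoint from $U$.

(iv) For the same reasons, $K$ is a reduced monoid. An element $c \in C$ is central, satisfies $I = cI$, and is comparable under divisibility with each element of $C$. So $C \subseteq V(K)$.

Suppose that $v \in V(K) \cap I$. Note that an element of $I$ is central in $K$ if and only if it is central in $H$. We check \eqref{eq:core} for $v$ in $H$, which gives the contradiction $v \in V$. If $h \in V$, then $h$ is central and $v \in hI$. If $h \in I$, there is $k \in K$ such that $h = vk$, or such that $h$ is central and $v = hk$. This is \eqref{eq:core} if $k \in H$. Otherwise $k^{-1} \in V$, so that $h$ is central and $v = hk^{-1}$ or $h = vk^{-1}$; again \eqref{eq:core} holds.
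\end{proof}

\begin{proposition}\label{prop:twist}
Let $H$ and $K$ be reduced cancellative monoids and $\varphi \colon H^\natural \to K^\natural$ an isomorphism. For each $X \in \Pf(H)$, there is a unique unit $c$ of $K^\natural$ such that
\[
\widetilde\varphi(X) := c\,\varphi[X]
\]
belongs to $\Pf(K)$. The map $\widetilde\varphi$ is an isomorphism $\Pf(H) \to \Pf(K)$. Moreover, the assignment $\varphi \mapsto \widetilde\varphi$ is injective and compatible with composition.
\end{proposition}

\begin{proof}
Order the unit group $U$ of $K^\natural$ by the cone $V(K)$. By Lemma \ref{lem:core}, a unit $c$ satisfies $c\,\varphi[X] \in \Pf(K)$ if and only if the least element of $c\,\varphi[X] \cap U$ is $1$, that is, $c^{-1} = \min(\varphi[X] \cap U)$.

As $U$ is central, $\widetilde\varphi(X)\widetilde\varphi(Y)$ is a translate of $\varphi[XY]$ by a unit. It lies in $\Pf(K)$, so it equals $\widetilde\varphi(XY)$. The same uniqueness argument gives $\widetilde{\psi \circ \varphi} = \widetilde\psi \circ \widetilde\varphi$, and it shows that the identity of $H^\natural$ induces the identity of $\Pf(H)$. Therefore $\widetilde\varphi$ is an isomorphism.

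For injectivity, it now suffices to show that $\theta \in \aut(H^\natural)$ is the identity if $\widetilde\theta$ is. For $h \in H \setminus V(H)$, the element $\theta(h)$ is a non-unit, so $\{1,h\} = \widetilde\theta(\{1,h\}) = \{1,\theta(h)\}$ and $\theta(h) = h$. For $1 \ne v \in V(H)$, write $\theta(v) = w^{\pm 1}$ with $w \in V(H)$. Then $\widetilde\theta(\{1,v,v^3\})$ is $\{1,w,w^3\}$ or $\{1,w^2,w^3\}$, according to the sign. In a totally ordered group, the second set cannot equal $\{1,v,v^3\}$, and the first does only if $w = v$. So $\theta(v) = v$.
\end{proof}

An isomorphism $H \to K$ of reduced cancellative monoids extends to an isomorphism $\varphi \colon H^\natural \to K^\natural$, and $\widetilde\varphi$ is then its augmentation.

\section{Groups}
\label{sec:groups}

In this section, $H$ and $K$ are groups and $f \colon \Pf(H) \to \Pf(K)$ is an isomorphism with pullback $g$. We call a set $X \in \Pf(H)$ \evid{aperiodic} if $hX \ne X$ and $Xh \ne X$ for all $h \ne 1$. Since $X$ is finite, $hX = X$ is equivalent to $\{1,h\}X = X$, and similarly on the right. Hence $f$ and $f^{-1}$ preserve aperiodicity.

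\begin{lemma}\label{lem:hole}
Let $X, Y \in \Pf(H)$ be aperiodic, and let $1 \ne p \in Y$.
\begin{enumerate}
\item If $p \notin X$, then $f(Y) \not\subseteq f(X)$.
\item If $p \in X$, then $f(X) \cap f(Y) \ne \{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X' := f(X)$, $Y' := f(Y)$ and $F := (X' \cup Y' \cup X'^{-1} \cup Y'^{-1})^4$. Choose $W \in \Pf(H)$ containing $X^{-1}XX^{-1}p$, as well as $ph^{\pm 1}$ and $h^{\pm 1}p$ for each $h \in g^{-1}[F]$. Define
\[
T := XWY, \qquad T_0 := T \setminus \{p\}, \qquad P := f(T), \qquad Q := f(T_0).
\]
If $1 \ne h \in g^{-1}[F]$, then $ph^{\pm 1} \in T_0$, and so $T_0\{1,h\} = T\{1,h\}$. Likewise $\{1,h\}T_0 = \{1,h\}T$. Thus $Q\{1,k\} = P\{1,k\}$ and $\{1,k\}Q = \{1,k\}P$ whenever $1 \ne k \in F$. Since $F = F^{-1}$, we obtain:
\begin{equation}\label{eq:isolated}
\text{if $d$ lies in exactly one of $P$ and $Q$, then $(dF \cup Fd) \setminus \{d\}$ is contained in the other.}
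\end{equation}

We claim that $Y' \not\subseteq Q$. Suppose the contrary and fix $q \in Q$. We look for $t \in Y'$ such that $qt^{-1}Y' \subseteq Q$. Put $N := qY'^{-1}Y'$, and note that $q \in N$ and $N \subseteq dF$ for every $d \in N$.

\textsc{Case 1:} Some $d \in N$ lies in $P \setminus Q$. By \eqref{eq:isolated}, $N \setminus \{d\} \subseteq Q$. Since $d \ne q$ and $Y'$ is aperiodic, there is $t \in Y'$ with $tq^{-1}d \notin Y'$. Then $qt^{-1}Y' \subseteq N \setminus \{d\} \subseteq Q$.

\textsc{Case 2:} $N \cap P \subseteq Q$. If $q \notin P$, then \eqref{eq:isolated} gives $N \setminus \{q\} \subseteq P$, so that $N \subseteq Q$ and any $t$ will do. If $q \in P = f(XW)Y'$, there is $t \in Y'$ with $qt^{-1} \in f(XW)$, and then $qt^{-1}Y' \subseteq N \cap P \subseteq Q$.

It follows that $Q = DY'$, where $D := \{z \in K \colon zY' \subseteq Q\}$. The set $D$ is contained in $Q$, and it contains $1$ by our assumption. So $Y'$ divides $Q$ in $\Pf(K)$, and hence $Y$ divides $T_0$. This is absurd, as $p \in Y \setminus T_0$. The claim is proved, and we fix $d \in Y' \setminus Q \subseteq P \setminus Q$.

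(i) Put $E := WY \setminus X^{-1}p$. Then $1 \in E$ because $p \notin X$, and $XE \subseteq T_0$. Conversely, let $t \in T_0$. If $t \notin XX^{-1}p$, then clearly $t \in XE$. If $t \in XX^{-1}p$, then $X^{-1}t \subseteq W$. As $X$ is aperiodic and $t \ne p$, the sets $X^{-1}t$ and $X^{-1}p$ are distinct, and they have the same size. So $X^{-1}t$ meets $E$, and again $t \in XE$. Thus $T_0 = XE$, which gives $X' \subseteq Q$ and $d \in Y' \setminus X'$.

(ii) Here $X$ is an aperiodic left divisor of $T$ containing $p$. The mirror image of the claim provides $d' \in X' \setminus Q \subseteq P \setminus Q$. Since $d \in d'F$ and $d \notin Q$, we get from \eqref{eq:isolated} that $d = d'$. So $d \in X' \cap Y'$, and $d \ne 1$ because $1 \in Q$.
\end{proof}

\begin{proposition}\label{prop:groups}
If $H$ is not the Klein four-group, then $g$ is an isomorphism and $f$ is its augmentation.
\end{proposition}

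\begin{proof}
The set $\{1,p\}$ is idempotent exactly when $p^2 = 1$. So $g$ restricts to a bijection between the involutions of $H$ and those of $K$, and $K$ is not the Klein four-group either. To prove that $f(X) = g[X]$, it is thus enough, by symmetry, to show that $g[X] \subseteq f(X)$ for all $X \in \Pf(H)$. We use induction on $|X|$. The inclusion is clear if $|X| \le 2$, so let $|X| \ge 3$.

\textsc{Case 1:} $X$ is not aperiodic; say $hX = X$ with $h \ne 1$, the other side being similar. For $1 \ne x \in X$ we have $X = \{1,h\}(X \setminus \{x\})$, and hence $g[X \setminus \{x\}] \subseteq f(X \setminus \{x\}) \subseteq f(X)$. Two different choices of $x$ give $g[X] \subseteq f(X)$.

\textsc{Case 2:} $X$ is aperiodic. By Lemma \ref{lem:hole}(i), applied to $f^{-1}$, we have $f(Y) \subseteq f(X)$ for every aperiodic $Y \subseteq X$. Let $1 \ne p \in X$ and $u := g(p)$. If $p^2 \ne 1$, then $\{1,p\}$ is aperiodic, and so $u \in f(X)$.

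Assume $p^2 = 1$, and put $Y_a := \{1,p,a\}$ for $a \in H \setminus \{1,p\}$. This set is aperiodic: otherwise it would be a union of cosets of a non-trivial subgroup, hence a group of order $3$ containing an involution. From $\{1,p\}Y_a = \{1,p\}\{1,a\}$ we get
\begin{equation}\label{eq:cosets}
f(Y_a) \subseteq \{1,u\} \cup \{1,u\}g(a).
\end{equation}
Fix $a \in X \setminus \{1,p\}$. It suffices to show that $u \in f(Y_a)$.

If $|H| > 4$, choose $b \in H$ such that $g(b)$ is not in the right-hand side of \eqref{eq:cosets}. Distinct cosets of the subgroup $\{1,u\}$ are disjoint, so $f(Y_a) \cap f(Y_b) \subseteq \{1,u\}$. By Lemma \ref{lem:hole}(ii), $u \in f(Y_a)$. If $|H| \le 4$, then $H$ and $K$ are cyclic of order $4$, generated by $a$ and $g(a)$. Hence $Y_a = \{1,a\}^2$ and $u = g(a)^2 \in f(Y_a)$.

It remains to see that $g(ab) = g(a)g(b)$ for $a, b \ne 1$. Applying $f$ to $\{1,a\}\{1,b\}$ gives
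\[
\{1, g(a), g(b), g(ab)\} = \{1, g(a), g(b), g(a)g(b)\}.
\]
If $ab \ne 1$, then $g(ab) \notin \{1,g(a),g(b)\}$, and we are done. If $ab = 1$, then $g(a)g(b) \in \{1,g(a),g(b)\}$, which forces $g(a)g(b) = 1$.
\end{proof}

\begin{remark}\label{rem:klein}
The exception was found by Rago \cite{Rago-aut}. If $H$ is the Klein four-group, then so is $K$, by the first lines of the proof. Apart from $\{1\}$ and $H$, the monoid $\Pf(H)$ consists of three subgroups of order $2$ and three sets of size $3$. The subgroups are idempotent, and every other product of two of these six sets is $H$. The two triples can therefore be permuted independently, and $\aut(\Pf(H)) \cong S_3 \times S_3$.
\end{remark}

\section{Monoids with an element of infinite order}
\label{sec:infinite}

In this section, $H$ and $K$ are cancellative monoids, $f \colon \Pf(H) \to \Pf(K)$ is an isomorphism with pullback $g$, and $u \in H$ is a fixed element of infinite order.

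We say that an element $x \in H$ of infinite order \evid{separates} $X \in \Pf(H)$ if the products $sx^i$ with $s \in X$ and $i \in \llb 0,8 \rrb$ are pairwise distinct, and so are the products $tg(x)^i$ with $t \in f(X)$ and $i \in \llb 0,8 \rrb$. In this case $x$ also separates every $A \in \Pf(H)$ with $A \subseteq X$ and $f(A) \subseteq f(X)$, and in particular every divisor of $X$. By Lemma \ref{lem:layers}(i) and Remark \ref{rem:basic}(3), $u^n$ separates any given set for all large $n$.

For $S \subseteq X$, we put
\[
[X,S]_x := X\{1,x^4\} \cup Sx^2,
\]
and we use the same notation in $K$. Peng and Deng \cite{PD} work with sets of this shape in the commutative case, to follow a two-element subset of $X$. The next lemma shows that $f$ transports all subsets of $X$ along a single bijection.

\begin{lemma}\label{lem:marking}
If $x$ separates $X$, then there is a unique bijection $\lambda^x_X \colon X \to f(X)$ such that
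\[
f([X,S]_x) = [f(X), \lambda^x_X[S]]_{g(x)} \qquad \text{for all } S \subseteq X.
\]
\end{lemma}

\begin{proof}
Put $X' := f(X)$ and $y := g(x)$, so that $g(x^2) = y^2$. By Lemma \ref{lem:layers}(ii), the sets $[X,S]_x$ are the solutions of $A\{1,x^2\} = X\{1,x^2\}^3$, and the analogous statement holds in $K$. So there is a bijection $\mu$ from the subsets of $X$ to the subsets of $X'$ with $f([X,S]_x) = [X',\mu(S)]_y$. In particular, $|X| = |X'|$, and uniqueness is clear. We must show that $\mu$ is induced by a bijection $X \to X'$.

A subset $A$ of $X\{1,x\}^8$ is determined by its \emph{traces} $\{i \in \llb 0,8 \rrb \colon sx^i \in A\}$ at the points $s \in X$, and similarly in $K$. Right multiplication by $\{1,x^j\}$ adds $\{0,j\}$ to each trace, as long as no exponent exceeds $8$.

Fix $s \in X$ and put $B := X\{1,x\}^7 \setminus \{sx\}$. For $s \in S \subseteq X$, let
\[
A_S := \bigl([X,S]_x\{1,x\}\bigr) \setminus \{sx\}.
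\]
The trace of $A_S$ is $\{0,2,3,4,5\}$ at $s$, it is $\llb 0,5 \rrb$ at the other points of $S$, and it is $\{0,1,4,5\}$ outside $S$. Consequently,
\[
A_S\{1,x\} = [X,S]_x\{1,x\}^2 \qquad \text{and} \qquad A_S\{1,x^2\} = B.
\]
The first identity gives $f(A_S)\{1,y\} = [X',\mu(S)]_y\{1,y\}^2$. So $f(A_S) \subseteq X'\{1,y\}^5$, and the trace $J$ of $f(A_S)$ at a point $t \notin \mu(S)$ satisfies $J + \{0,1\} = \{0,1,2,4,5,6\}$. This forces $J = \{0,1,4,5\}$. The second identity then shows that $f(B) \subseteq X'\{1,y\}^7$, and that $f(B)$ has the full trace $\llb 0,7 \rrb$ at every $t \notin \mu(S)$.

Since $f$ is injective, $f(B) \ne X'\{1,y\}^7$. Choose $\lambda(s) \in X'$ at which the trace of $f(B)$ is not full. As $B$ does not depend on $S$, we have $\lambda(s) \in \mu(S)$ for every $S$ containing $s$. Exactly half of the subsets of $X$ contain $s$, and exactly half of the subsets of $X'$ contain $\lambda(s)$. Because $\mu$ is a bijection, we conclude that
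\[
s \in S \iff \lambda(s) \in \mu(S), \qquad \text{for all } s \in X \text{ and } S \subseteq X.
\]
Thus $\lambda$ is injective, hence bijective, and $\mu(S) = \lambda[S]$.
\end{proof}

\begin{lemma}\label{lem:compatible}
Let $A, B, C, X, Y \in \Pf(H)$.
\begin{enumerate}
\item If $x$ separates $YX$ and $s \in X$, then $\lambda^x_{YX}[Ys] = f(Y)\lambda^x_X(s)$.
\item If $A \subseteq B$, and $AC = BC$ or $CA = CB$, then $f(A) \subseteq f(B)$.
\item If $A \subseteq B$, $CA = CB$, and $x$ separates $B$, then $x$ separates $A$ and $\lambda^x_A$ is the restriction of $\lambda^x_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply $f$ to the identity $Y[X,\{s\}]_x = [YX,Ys]_x$. By Lemma \ref{lem:marking},
\[
[f(YX), f(Y)\lambda^x_X(s)]_{g(x)} = [f(YX), \lambda^x_{YX}[Ys]]_{g(x)},
\]
and the claim follows because $x$ separates $YX$.

(ii) Suppose $AC = BC$, and let $x$ separate this set. By (i),
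\[
f(A)\lambda^x_C(1) = \lambda^x_{AC}[A] \subseteq \lambda^x_{BC}[B] = f(B)\lambda^x_C(1),
\]
and we may cancel $\lambda^x_C(1)$. The other case is the mirror image.

(iii) By (ii), $f(A) \subseteq f(B)$, so $x$ separates $A$. For $s \in A$, we have $[A,\{s\}]_x \subseteq [B,\{s\}]_x$, and these two sets have the same product with $C$ on the left. Using (ii) again, we find that
\[
\lambda^x_A(s)g(x)^2 \in f([B,\{s\}]_x) = f(B)\{1,g(x)^4\} \cup \{\lambda^x_B(s)g(x)^2\}.
\]
Since $\lambda^x_A(s) \in f(B)$ and $x$ separates $B$, this gives $\lambda^x_A(s) = \lambda^x_B(s)$.
\end{proof}

\begin{proposition}\label{prop:lambda}
There are bijections $\lambda_X \colon X \to f(X)$, one for each $X \in \Pf(H)$, such that
\[
\lambda_{YX}(ab) = \lambda_Y(a)\lambda_X(b) \qquad \text{for all } X, Y \in \Pf(H),\ a \in Y,\ b \in X.
\]
\end{proposition}

\begin{proof}
We say that $z$ separates $Y$ \emph{on the left} if it separates $Y$ in the opposite monoids. In that case, the mirror image of Lemma \ref{lem:marking} gives a bijection $\rho^z_Y \colon Y \to f(Y)$ with
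\begin{equation}\label{eq:rho}
f(\{1,z^4\}Y \cup z^2S) = \{1,g(z)^4\}f(Y) \cup g(z)^2\rho^z_Y[S] \qquad \text{for all } S \subseteq Y.
\end{equation}
Let $W \in \Pf(H)$, let $z$ separate $W$ on the left, and let $x$ separate $B := \{1,z^2\}^2W$. We claim that, for every factorization $W = YX$ and all $a \in Y$ and $b \in X$,
\begin{equation}\label{eq:key}
\lambda^x_B(z^2ab) = g(z)^2\rho^z_Y(a)\lambda^x_X(b).
\end{equation}
Put $Y_0 := \{1,z^4\}Y$ and $Y_1 := Y_0 \cup \{z^2a\}$. For $i \in \{0,1\}$, we have $Y_iX \subseteq B$ and $\{1,z^2\}Y_iX = \{1,z^2\}B$. So parts (iii) and (i) of Lemma \ref{lem:compatible} yield
\[
\lambda^x_B[Y_ib] = \lambda^x_{Y_iX}[Y_ib] = f(Y_i)\lambda^x_X(b).
\]
Now $Y_1b \setminus Y_0b = \{z^2ab\}$, while $f(Y_1) \setminus f(Y_0) = \{g(z)^2\rho^z_Y(a)\}$ by \eqref{eq:rho}. Since $\lambda^x_B$ is injective and $K$ is cancellative, \eqref{eq:key} follows.

Applying \eqref{eq:key} to the factorizations $W = \{1\}W$ and $W = W\{1\}$, we obtain
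\begin{equation}\label{eq:key2}
g(z)^2\lambda^x_W(w) = \lambda^x_B(z^2w) = g(z)^2\rho^z_W(w) \qquad \text{for all } w \in W.
\end{equation}
Once $z$ is fixed, we can take $x = u^n$ for any large $n$. Therefore $\lambda^{u^n}_W$ is independent of $n$ for large $n$; we call this map $\lambda_W$. Moreover, $\lambda_W = \rho^z_W$ for every $z$ that separates $W$ on the left. With $x = u^n$ and $n$ large, \eqref{eq:key} and \eqref{eq:key2} now give $g(z)^2\lambda_{YX}(ab) = g(z)^2\lambda_Y(a)\lambda_X(b)$, and we cancel $g(z)^2$.
\end{proof}

Put $c(X) := \lambda_X(1)$. By Proposition \ref{prop:lambda}, $c$ is a homomorphism $\Pf(H) \to K$. For $1 \ne h \in H$, the element $c(\{1,h\})$ is either $1$ or $g(h)$. In the latter case we call $h$ \evid{reversed}, borrowing a term from \cite{Rago-iso}.

\begin{proposition}\label{prop:affine}
The values of $c$ are central in $K$, and there is an isomorphism $\varphi \colon \widehat H \to \widehat K$ such that
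\[
f(X) = c(X)\varphi[X] \qquad \text{for all } X \in \Pf(H).
\]
If $h \in H$ is reversed, then $h \in Z(H)$ and $\varphi(h) = g(h)^{-1}$. Otherwise, $\varphi(h) = g(h)$.
\end{proposition}

\begin{proof}
Let $1 \ne h \in X$ and $S := \{1,h\}$. Evaluating $\lambda_{XS}$ and $\lambda_{SX}$ at $h = h \cdot 1 = 1 \cdot h$ gives
\[
\lambda_X(h)c(S) = c(X)\lambda_S(h) \qquad \text{and} \qquad c(S)\lambda_X(h) = \lambda_S(h)c(X).
\]
The pair $(c(S),\lambda_S(h))$ is $(g(h),1)$ if $h$ is reversed, and $(1,g(h))$ if it is not. Hence
\begin{equation}\label{eq:two-types}
\begin{aligned}
\lambda_X(h)g(h) &= c(X) = g(h)\lambda_X(h) && \text{if $h$ is reversed},\\
c(X)g(h) &= \lambda_X(h) = g(h)c(X) && \text{otherwise}.
\end{aligned}
\end{equation}
In both cases $g(h)$ commutes with $c(X)$. If now $X$ and $h \ne 1$ are arbitrary, then $h \in XS$, so $g(h)$ commutes with $c(X)c(S)$. It also commutes with $c(S)$, and thus with $c(X)$ by cancellativity. As $g$ is surjective, $c(X)$ is central.

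In particular, $g(h)$ is central when $h$ is reversed. By \eqref{eq:two-types}, the element
\[
\varphi(h) := c(X)^{-1}\lambda_X(h) \in \widehat K
\]
does not depend on the set $X$ containing $h$: it is $g(h)^{-1}$ if $h$ is reversed, and $g(h)$ otherwise. The map $\varphi \colon H \to \widehat K$ is a homomorphism by Proposition \ref{prop:lambda}. It is injective because each $\lambda_X$ is, and $f(X) = \lambda_X[X] = c(X)\varphi[X]$.

Every element of $K$ either lies in $\varphi[H]$, or is central and has its inverse in $\varphi[H]$. Together with the injectivity of $\varphi$, this shows that, for $h \in H$,
\[
h \in Z(H) \iff \varphi(h) \in Z(\widehat K) \iff g(h) \in Z(K).
\]
So reversed elements are central. Since $Z(\widehat K)$ is a group, $\varphi$ extends to an injective homomorphism $\widehat H \to \widehat K$. Its image contains $K$ and $Z(K)^{-1}$, and is therefore all of $\widehat K$.
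\end{proof}

\section{Main result}
\label{sec:main}

What is left is to find out which elements can be reversed.

\begin{theorem}\label{thm:main}
Let $H$ and $K$ be cancellative monoids, with $H$ not the Klein four-group.
\begin{enumerate}
\item If $H$ or $K$ is not reduced, then augmentation is a bijection from the isomorphisms $H \to K$ onto the isomorphisms $\Pf(H) \to \Pf(K)$.
\item If $H$ and $K$ are reduced, then $\varphi \mapsto \widetilde\varphi$ is a bijection from the isomorphisms $H^\natural \to K^\natural$ onto the isomorphisms $\Pf(H) \to \Pf(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both maps are injective, by Remark \ref{rem:basic}(1) and Proposition \ref{prop:twist}. Let $f \colon \Pf(H) \to \Pf(K)$ be an isomorphism with pullback $g$. It suffices to prove that either $f$ is an augmentation, or $H$ and $K$ are reduced and $f = \widetilde\varphi$ for some $\varphi$.

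If $H$ has no element of infinite order, then neither has $K$. Both are then groups, and Proposition \ref{prop:groups} applies. Otherwise, we identify $\widehat H$ with $\widehat K$ through the isomorphism $\varphi$ of Proposition \ref{prop:affine}. Let $R \subseteq Z(H) \setminus \{1\}$ be the set of reversed elements, and put $m(X) := c(X)^{-1}$. The bijection $g$ inverts the elements of $R$ and fixes all others, so that
\begin{equation}\label{eq:setup}
K = (H \setminus R) \cup R^{-1} \qquad \text{and} \qquad f(X) = m(X)^{-1}X.
\end{equation}
The map $m$ is a homomorphism from $\Pf(H)$ to the group $Z(\widehat H)$, and $m(X) \in X$ because $1 \in f(X)$. Moreover, $m(\{1,h\})$ is $h$ if $h \in R$, and $1$ otherwise.

\smallskip
\textsc{Step 1:} \emph{$m(X) \in R \cup \{1\}$ for all $X$.} Suppose that $e := m(X) \notin R \cup \{1\}$, and put $A := (X\{1,e\}) \setminus \{e\}$. As $e \in X$, the set $A$ contains $1$ and $e^2$, and hence $A\{1,e\} = X\{1,e\}^2$. Applying $m$ gives $m(A) = e \notin A$, a contradiction.

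If $R = \emptyset$, it follows that $K = H$ and $f(X) = X$ for all $X$. In other words, $f$ is the augmentation of the restriction of $\varphi$ to $H$. From now on we assume $R \ne \emptyset$.

\smallskip
\textsc{Step 2:} \emph{$R$ contains no unit of $H$.} Suppose that $e \in R$ is a unit. Then $e^2 \ne 1$, since otherwise $\{1,e\}$ would be idempotent and $m(\{1,e\}) = 1$. Also $e^{-1} \in R$, or else $g(e^{-1}) = e^{-1} = g(e)$. The set $X := \{e^{-1},1,e^2\}$ satisfies
\[
X\{1,e\} = \{1,e^{-1}\}\{1,e\}^3.
\]
Applying $m$ gives $m(X) = e \notin X$, a contradiction. In view of \eqref{eq:setup}, we conclude that $R \cap K = \emptyset$, that $R^{-1} \cap H = \emptyset$, and that every unit of $H$ lies in $K$.

\smallskip
\textsc{Step 3:} \emph{$H$ is reduced.} Suppose that $e \ne 1$ is a unit of $H$, and let $r \in R$. The set $Y := \{1,e,r^{-1}\}$ belongs to $\Pf(K)$, and $X := f^{-1}(Y)$ equals $m(X)Y$. Since $1 \in X$, we have $m(X) \in \{1,e^{-1},r\}$. The value $1$ is excluded because $r^{-1} \notin H$, and the value $e^{-1}$ is excluded by Steps 1 and 2. So $X = rY$, and
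\begin{equation}\label{eq:unit}
m(\{1,r,re\}) = r.
\end{equation}
On the other hand, $(re)^{-1} = e^{-1}r^{-1}$ lies in $K$ but not in $H$, so $re \in R$. We may thus apply \eqref{eq:unit} with $re$ and $e^{-1}$ in place of $r$ and $e$. This gives $m(\{1,re,r\}) = re$, and hence the contradiction $e = 1$.

\smallskip
\textsc{Step 4:} \emph{$R \subseteq V(H)$.} Let $r \in R$ and $h \in H$, and put $X := \{1,r,h\}$. Since $r \notin K$, we have $m(X) \ne 1$. If $m(X) = r$, then $hr^{-1} \in K \subseteq H \cup R^{-1}$. So either $h \in rH$, or $r = hs$ with $s \in R$, in which case $h$ is central. If $m(X) = h$, then $h$ is central and $rh^{-1} \in H \cup R^{-1}$, so that $r \in hH$ or $h \in rH$. In all cases \eqref{eq:core} holds with $v = r$.

\smallskip
To conclude, let $V$, $U$ and $I$ be as in Lemma \ref{lem:core}. By \eqref{eq:setup} and Step 4, $K = C \cup I$, where
\[
C := (V \setminus R) \cup R^{-1} = K \cap U.
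\]
The set $C$ is a submonoid of $U$ that contains exactly one of $v$ and $v^{-1}$ for each $v \in V \setminus \{1\}$. So it is a cone of $U$, and Lemma \ref{lem:core}(iv) shows that $K$ is reduced and $K^\natural = H^\natural$. By Steps 1 and 4, $f(X)$ is a translate of $X$ by an element of $U$. Undoing the identification, we see that $\varphi$ restricts to an isomorphism $H^\natural \to K^\natural$ and $f = \widetilde\varphi$.
\end{proof}

The answers to Questions \ref{q:aut} and \ref{q:iso} for cancellative monoids follow at once from Theorems \ref{thm:main} and \ref{thm:cancellative}, Proposition \ref{prop:twist}, and Remark \ref{rem:klein}.

\begin{corollary}\label{cor:aut}
Let $H$ be a cancellative monoid.
\begin{enumerate}
\item If $H$ is reduced, then $\aut(\Pf(H)) \cong \aut(H^\natural)$, and the inner automorphisms correspond to the automorphisms of $H^\natural$ that map $H$ onto itself.
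\item If $H$ is the Klein four-group, then $\aut(\Pf(H)) \cong S_3 \times S_3$.
\item In all other cases, every automorphism of $\Pf(H)$ is inner.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:iso}
Let $H$ be a cancellative monoid with $|H| \ne 2$, and let $K$ be any monoid. Then $\Pf(H) \cong \Pf(K)$ if and only if either $H \cong K$, or $H$ and $K$ are reduced cancellative monoids with $H^\natural \cong K^\natural$. Moreover, any two groups with isomorphic reduced power monoids are isomorphic.
\end{corollary}

\begin{remarks}
(1) If $H$ is a cone of an abelian group $G$, then $V(H) = H$ and $\aut(\Pf(H)) \cong \aut(G)$. For $G = \mathbb Z$ this is \cite[Theorem 3.2]{TY-aut}. For a cone of $\mathbb Z^n$ we get the group $\mathrm{GL}_n(\mathbb Z)$.

(2) Non-inner automorphisms also occur for non-commutative monoids. Let $M$ be the free monoid on two letters, and let $H$ be the submonoid $(\{1\} \times \mathbb N) \cup ((M \setminus \{1\}) \times \mathbb Z)$ of $M \times \mathbb Z$. Then $V(H) = \{1\} \times \mathbb N$ and $H^\natural = M \times \mathbb Z$. The automorphism $(w,n) \mapsto (w,-n)$ of $H^\natural$ does not preserve $H$.
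\end{remarks}

An \evid{atom} of a monoid is a non-unit that is not a product of two non-units, and the monoid is \evid{atomic} if every non-unit is a product of atoms. Groups, free monoids, numerical monoids and submonoids of $\mathbb N^d$ are all atomic.

\begin{corollary}\label{cor:atomic}
Let $H$ be an atomic cancellative monoid. Then $\Pf(H)$ has a non-inner automorphism if and only if $H$ is isomorphic to $(\mathbb N,+)$ or to the Klein four-group.
\end{corollary}

\begin{proof}
The ``if'' part is clear from Corollary \ref{cor:aut}. Conversely, suppose that there is a non-inner automorphism and $H$ is not the Klein four-group. By the same corollary, $H$ is reduced and there is $v \in V(H) \setminus \{1\}$. By \eqref{eq:core}, every atom is a multiple of $v$, and then equal to $v$, or else divides $v$. So all atoms lie in $V(H)$, by Lemma \ref{lem:core}(i). Of any two atoms, one therefore divides the other, and they coincide. Thus $H$ is generated by a single non-unit, and $H \cong \mathbb N$.
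\end{proof}

\begin{corollary}\label{cor:every}
For every group $G$, there is a commutative cancellative monoid $H$ with $\aut(\Pf(H)) \cong G$. If $G$ is finite, $H$ can be chosen finitely generated.
\end{corollary}

\begin{proof}
If $G$ is trivial, take $H$ trivial. Otherwise, we use that every group is the automorphism group of a simple graph \cite{deGroot, Sabidussi}, and that the graph can be chosen finite if the group is \cite{Frucht}. Let $\Gamma$ be such a graph for $G$; it has at least two vertices. In the free commutative monoid with basis $(e_v)$ indexed by the vertices, written additively, let $H$ be generated by the elements $2e_v$ and by the elements $e_v + e_w$ with $v$ adjacent to $w$. All generators have coordinate sum $2$, so they are exactly the atoms of $H$. By Corollary \ref{cor:atomic}, $\aut(\Pf(H)) \cong \aut(H)$.

An atom $a$ has the form $2e_v$ if and only if $a + a$ is the only way of writing $2a$ as a sum of two atoms. Two distinct vertices $v$ and $w$ are adjacent if and only if $2e_v + 2e_w = 2h$ for some $h \in H$. Hence an automorphism of $H$ permutes the elements $2e_v$ according to an automorphism of $\Gamma$. It is determined by this permutation, because $2h$ is a sum of such elements for every $h \in H$ and doubling is injective. Every automorphism of $\Gamma$ arises in this way, so $\aut(H) \cong G$.
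\end{proof}

\section{Prospects for future research}
\label{sec:prospects}

Cancellativity cannot simply be dropped from Theorem \ref{thm:main}. If $H$ is the monoid $\llb 0,n \rrb$ under the operation $\max$, then the product in the reduced power monoid is the union. Its automorphism group is thus the symmetric group $S_n$, although $\aut(H)$ is trivial. In this example the automorphisms are still induced by permutations of $H$. In all the cases treated above, too, isomorphisms preserve the cardinality of a set. Whether they do so for arbitrary monoids is a question from \cite{TY-tor} that we leave open.

Our arguments also depend on finiteness, both in counting solutions and in choosing separating elements. They do not apply to the monoid $\mathcal P_1(H)$ of \emph{all} subsets of $H$ containing $1$. Tringali and Wen \cite{TW-large} proved that this monoid has no non-trivial automorphism when $H$ is a numerical monoid, $\mathbb N$ included. This suggests the following.

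\begin{question}
Let $H$ be a cancellative monoid other than the Klein four-group. Is every automorphism of $\mathcal P_1(H)$ induced by an automorphism of $H$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BT} A.~Bhowmik and S.~Tringali, \textit{On the automorphisms of numerical power monoids}, preprint (2026), arXiv:2607.23301.

\bibitem{BG} P.-Y.~Bienvenu and A.~Geroldinger, \textit{On algebraic properties of power monoids of numerical monoids}, Israel J.~Math.~(2025), arXiv:2205.00982.

\bibitem{Byrd} R.\,D.~Byrd, J.\,T.~Lloyd, F.\,D.~Pedersen, and J.\,W.~Stepp, \textit{The automorphism group of some semigroups}, Fund.~Math.~\textbf{124} (1984), 187--195.

\bibitem{FT} Y.~Fan and S.~Tringali, \textit{Power monoids: A bridge between Factorization Theory and Arithmetic Combinatorics}, J.~Algebra \textbf{512} (2018), 252--294.

\bibitem{Frucht} R.~Frucht, \textit{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math.~\textbf{6} (1939), 239--250.

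\bibitem{deGroot} J.~de Groot, \textit{Groups represented by homeomorphism groups I}, Math.~Ann.~\textbf{138} (1959), 80--102.

\bibitem{PD} Y.~Peng and G.~Deng, \textit{Automorphism of reduced finitary power monoids}, preprint (2026), arXiv:2611.10645.

\bibitem{Rago-ex} B.~Rago, \textit{A counterexample to an isomorphism problem for power monoids}, Proc.~Amer.~Math.~Soc.

\bibitem{Rago-aut} B.~Rago, \textit{The automorphism group of reduced power monoids of finite abelian groups}, arXiv:2510.17533.

\bibitem{Rago-iso} B.~Rago, \textit{The isomorphism problem for reduced finitary power monoids}, preprint (2026), arXiv:2601.22469.

\bibitem{Sabidussi} G.~Sabidussi, \textit{Graphs with given infinite group}, Monatsh.~Math.~\textbf{64} (1960), 64--67.

\bibitem{TS} T.~Tamura and J.~Shafer, \textit{Power semigroups}, Math.~Japon.~\textbf{12} (1967), 25--32.

\bibitem{Survey} S.~Tringali, \textit{Power monoids and their arithmetic: a survey}, arXiv:2602.15754.

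\bibitem{TW} S.~Tringali and K.~Wen, \textit{The automorphism group of the finitary power monoid of the integers under addition}, arXiv:2504.12566.

\bibitem{TW-large} S.~Tringali and K.~Wen, \textit{On the automorphisms of the power semigroups of a numerical semigroup}, arXiv:2604.26901.

\bibitem{TY-BG} S.~Tringali and W.~Yan, \textit{A conjecture by Bienvenu and Geroldinger on power monoids}, Proc.~Amer.~Math.~Soc.~(2025), arXiv:2310.17713.

\bibitem{TY-aut} S.~Tringali and W.~Yan, \textit{On power monoids and their automorphisms}, J.~Combin.~Theory Ser.~A (2025), arXiv:2312.04439.

\bibitem{TY-tor} S.~Tringali and W.~Yan, \textit{Torsion groups and the Bienvenu--Geroldinger conjecture}, arXiv:2601.19592.

\bibitem{WHL} H.~Wen, J.~He, and Y.-Z.~Liu, \textit{Kleisli convolution representations of power monoids}, preprint (2026), arXiv:2608.27292.

\end{thebibliography}
\end{document}
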